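\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[A local limit theorem for $U$-statistics]{A local limit theorem for $U$-statistics:\\ intransitive dice and permutation patterns}
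\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local limit theorem for lattice-valued $U$-statistics of every order, in every dimension, and with Gaussian or non-Gaussian limit. The main hypothesis is that the kernel contains large triangular tensors. For dice, we obtain local laws for the number of intransitive triples in the limiting tournament of Sah and Sawhney, for all the margins of a balanced set of dice with distinct labels, and for contests among any number of players. The same theorem shows that the number of copies of any fixed pattern in a random permutation satisfies a local central limit theorem, and that its distribution is log-concave in the bulk.

The proof assigns a level of the Hoeffding expansion to each frequency, decouples that level, and dominates the resulting multilinear form by a Gaussian form in boundedly many variables.
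\end{abstract}

\maketitle

\section{Introduction}

Many questions about random dice concern counts of the following kind.

\begin{definition}\label{def:U}
Let $X_1,X_2,\ldots$ be independent samples from a probability space $(\X,\mu)$. Let $k\ge2$, and let $h\colon\X^k\to\Z^d$ be bounded, measurable and symmetric. A \emph{$U$-statistic with kernel $h$} is
\[U_n=\sum_{I\subseteq[n],\,|I|=k}h(X_I)+R_n,\]
where $R_n$ is a (possibly empty) sum of such expressions with fixed kernels of order less than $k$. For $\theta\in\R^d$ and $1\le j\le k$, the $j$th \emph{Hoeffding projection} of $\theta\cdot h$ and its size are
\[g_j^\theta(x_1,\ldots,x_j)=\int\theta\cdot h\;d(\delta_{x_1}-\mu)\cdots d(\delta_{x_j}-\mu)\,d\mu^{k-j},\qquad s_j(\theta)=\norm{g_j^\theta}_{L^2(\mu^j)}.\]
\end{definition}

The number of rolls on which one die beats another is a $U$-statistic of the faces. The number of intransitive triples in a collection of dice is a $U$-statistic of the dice.

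Conrey, Gabbard, Grant, Liu, and Morrison \cite{CGGLM} conjectured that random dice with a fixed face sum rarely tie, and that three of them are intransitive with probability tending to $1/4$. Polymath \cite{Pol} proved this in one model. H\k{a}z{\l}a, Mossel, Ross, and Zheng \cite{HMRZ} showed that the phenomenon depends delicately on the face distribution, and Cornacchia and H\k{a}z{\l}a \cite{CH} showed that larger tournaments are not quasirandom. Sah and Sawhney \cite{SS} settled both conjectures in the original model and identified the limit, which we now recall.

\begin{definition}\label{def:dice}
Let $\pm i\sigma_1,\pm i\sigma_2,\ldots$ be the nonzero eigenvalues of the kernel $\frac12\sgn(x-y)$, compressed to the orthogonal complement of the affine functions in $L^2([0,1])$, with $\sigma_1\ge\sigma_2\ge\cdots>0$. For real sequences $x,y$ put
\[\omega(x,y)=\sum_{\ell\ge1}\sigma_\ell(x_{2\ell-1}y_{2\ell}-x_{2\ell}y_{2\ell-1}).\]
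A \emph{limit die} is a sequence of independent standard Gaussians, and $x$ \emph{beats} $y$ if $\omega(x,y)>0$.
\end{definition}

By \cite[Theorem~1.4, Lemma~2.6]{SS}, limit dice describe random dice as the number of faces tends to infinity, and $\sigma_\ell\asymp1/\ell$. The finest result of \cite{SS} is an asymptotic for the probability of a tie. This is a single point probability of a quadratic statistic, and its proof is tailored to that statistic.

The general problem behind it is to find the point probabilities of a $U$-statistic. For sums of independent variables the answer is Gnedenko's theorem \cite{Gne}. For $k\ge2$, convergence in distribution is classical \cite{Hoe,RV,DM}, and there are refined estimates for distribution functions when $k=2$ \cite{BGZ,BG}. Point probabilities have been treated case by case. Local limit theorems are known for connected subgraph counts of $G(n,p)$ \cite{GK,Ber,SS2}, and they fail for arithmetic progressions in a random set \cite{BSS}. Some dice statistics are coordinates of random walks on nilpotent groups, where local theorems are known in centered \cite{Ale,DH} and non-lattice \cite{BB} settings. We know of no earlier local limit theorem for a general class of lattice $U$-statistics of arbitrary order.

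To state ours we need two conditions. Call $(a_1,\ldots,a_j)\in[N]^j$ \emph{diagonal} if its entries are equal, and \emph{low} if $a_j<\max_sa_s$. For a function $g$ on $\X^j$ and $x,x'\in\X^j$, write
\[\partial g(x,x')=\sum_{S\subseteq[j]}(-1)^{|S|}g(x^S),\]
where $x^S$ is obtained from $x$ by replacing $x_s$ with $x_s'$ for $s\in S$.

\begin{definition}\label{def:rank}
A family of bounded functions on $\X^j$ has \emph{infinite rank} if there is $C>0$ with the following property. For every $N$, every $\eta>0$ small enough in terms of $N$, and every $g$ in the family, there are mean zero functions $\psi_{s,a}$ on $\X$, for $s\in[j]$ and $a\in[N]$, with $\norm{\psi_{s,a}}_\infty\le\eta^{-C}$ and
\[|\ang{g,\psi_{1,a_1}\otimes\cdots\otimes\psi_{j,a_j}}|\quad\begin{cases}\ge1&\text{on diagonal tuples},\\ \le\eta&\text{on low tuples}.\end{cases}\]
\end{definition}

For example, if a projection $g_2^\theta$ has infinite rank as an operator, then it has infinite rank in this sense: use multiples of its eigenfunctions.

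\begin{definition}\label{def:aperiodic}
The kernel $h$ is \emph{aperiodic} if for each $l\in[d]$ and all large $N$ there are sets $A_{s,a},B_{s,a}\subseteq\X$, for $s\in[k]$ and $a\in[N]$, all of measure at least $e^{-o(N)}$, with the following property. Fix a diagonal or low tuple $(a_1,\ldots,a_k)$, and independently sample $x_s\sim\mu(\cdot\,|A_{s,a_s})$ and $x_s'\sim\mu(\cdot\,|B_{s,a_s})$. With probability at least $1-e^{-N}$, the vector $\partial h(x,x')$ is the $l$th standard basis vector in the diagonal case and is $0$ in the low case.
\end{definition}

\begin{theorem}\label{thm:main}
Let $U_n$ be as in Definition~\ref{def:U} and assume the following.
\begin{enumerate}[label=\textbf{U\arabic*}]
\item\label{U1} The kernel $h$ is aperiodic.
\item\label{U2} For $1\le j<k$ we have $\ker s_{j+1}\subseteq\ker s_j$. Also, $R_n=0$ or $\ker s_2=\{0\}$.
\item\label{U3} For $2\le j<k$ the family $\{g_j^\theta:s_j(\theta)=1\}$ is empty or has infinite rank.
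\item\label{U4} Either $s_1\equiv0$, or $\limsup_{s_1(\theta)\to\infty}|\E\exp(ig_1^\theta(X_1))|<1$.
\end{enumerate}
Choose a basis $\theta_1,\ldots,\theta_d$ of $\R^d$ which contains a basis of each $\ker s_j$. Let $r_i=\min\{j:s_j(\theta_i)>0\}$ and define $A_nz=(n^{r_i/2-k}\,\theta_i\cdot z)_{i\le d}$. Then $A_n(U_n-\E U_n)$ converges in distribution to a law with a smooth density $f$, and
\[\sup_{z\in\Z^d}\Big||\det A_n|^{-1}\,\P[U_n=z]-f\big(A_n(z-\E U_n)\big)\Big|\to0.\]
If $d=1$ and $\theta_1=1$, then with $\nabla$ the forward difference in $z$, for each fixed $q\ge0$ we also have
\begin{equation}\label{eq:smooth}
\sup_{z\in\Z}\Big|A_n^{-q-1}\,\nabla^q\P[U_n=z]-f^{(q)}\big(A_n(z-\E U_n)\big)\Big|\to0.
\end{equation}
\end{theorem}

\begin{remark}
Unlike for sums, it is not enough to control the lattice generated by the values of $h$. If the $X_i$ are fair bits and $h=x_1x_2$, then $U_n$ is always a triangular number. If $h$ counts the inversions among $k\ge3$ points of the plane, then $U_n$ is divisible by $\binom{n-2}{k-2}$.
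\end{remark}

We begin with applications to dice. Their basic measure of intransitivity has a non-Gaussian local law.

\begin{corollary}\label{cor:triples}
Let $C_n$ be the number of intransitive triples among $n$ independent limit dice. There is a smooth probability density $f$ such that, uniformly in $z\in\Z$,
\[\P[C_n=z]=n^{-2}f\Big(n^{-2}\Big(z-\tfrac14\tbinom n3\Big)\Big)+o(n^{-2}).\]
\end{corollary}

Because Theorem~\ref{thm:main} is multidimensional, it also handles conditioning. Consider the classical way of making dice, in which the labels $1,\ldots,mn$ are divided among $m$ dice with $n$ faces each. Let $M_{st}$ be the number of rolls on which die $s$ beats die $t$, minus $n^2/2$, and set $M_{ss}=0$. Let $H$ be the matrix of values of $\omega$ on $m$ independent limit dice, and let $P$ be the orthogonal projection of $\R^m$ onto $\one^\perp$.

\begin{corollary}\label{cor:balanced}
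Fix $m\ge3$ and let $n\to\infty$ with $(m-1)n$ even. Divide the labels uniformly at random, subject to all dice having the same face sum. Then, uniformly over $x_{st}\in\Z+n^2/2$,
\[\P[M_{st}=x_{st}\text{ for all }s<t<m]=n^{-\binom{m-1}2}\big(f_m(x/n)+o(1)\big),\]
where $f_m$ is the density of $((PHP)_{st})_{s<t<m}$. The margins of die $m$ are determined by the others.
\end{corollary}

Contests with more players lead to kernels of higher order.

\begin{corollary}\label{cor:players}
Divide $1,\ldots,kn$ uniformly at random among $k\ge2$ dice with $n$ faces each. Let $\mathcal E$ be a nonempty set of rankings of the dice, all with die $k$ on top. Let $W_n$ be the number of the $n^k$ joint rolls whose ranking is in $\mathcal E$. Then Theorem~\ref{thm:main} applies to $W_n$, with scale $n^{k-1/2}$ and Gaussian $f$.
\end{corollary}

A set of dice with distinct labels is a word, and the statistics $M_{st}$ and $W_n$ count patterns in that word. The corresponding counts in a permutation are asymptotically normal, by work of B\'ona \cite{Bon} and of Janson, Nakamura, and Zeilberger \cite{JNZ}. A local theorem is classical for inversions, whose number is a sum of independent variables (see \cite{Mar}). To our knowledge the following is new for every pattern of length at least three.

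\begin{corollary}\label{cor:patterns}
Fix $\pi\in S_k$ with $k\ge2$. Let $p_n(z)$ be the proportion of permutations of $[n]$ with exactly $z$ copies of $\pi$. Let $\mu_n$ and $v_n\asymp n^{2k-1}$ be the mean and variance of the number of copies. Then, uniformly in $z$,
\[p_n(z)=\frac{\exp(-(z-\mu_n)^2/(2v_n))+o(1)}{\sqrt{2\pi v_n}}.\]
Moreover, for each fixed $K$ and all large $n$, we have $p_n(z)^2>p_n(z-1)p_n(z+1)$ whenever $|z-\mu_n|\le K\sqrt{v_n}$.
\end{corollary}

Our last example is degenerate and has arbitrary order.

\begin{corollary}\label{cor:cliques}
Fix $D\ge1$, $k\ge2$ and $0<\rho<1/10$. Take $n$ uniform points of $\R^D/\Z^D$ and join pairs at distance less than $\rho$. Then Theorem~\ref{thm:main} applies to the number of $k$-cliques, with scale $n^{k-1}$.
\end{corollary}

\begin{remark}
Our kernel is fixed. The two models of \cite{SS} draw faces from $[n]$, so they are not literally instances of Theorem~\ref{thm:main}. We also do not address the conjecture in \cite{SS} on which tournaments have equal limiting probabilities.
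\end{remark}

\subsection{Method and organization}
The idea of decoupling a polynomial by Cauchy--Schwarz goes back to Weyl, and in probability to G\"otze \cite{Got} and Costello, Tao, and Vu \cite{CTV}. From Berkowitz \cite{Ber} and from \cite{SS2} we take the plan of isolating different terms at different frequencies and Taylor expanding the rest. Our rank hypothesis plays the role of the eigenvalue conditions in \cite{BGZ,BG}. The treatment of the highest frequencies is a multilinear relative of the switchings in \cite{SS}.

Section~\ref{sec:hoeffding} sets up the Hoeffding expansion and Section~\ref{sec:outline} outlines the argument. Section~\ref{sec:prelim} lists standard tools. We prove the Fourier estimates in Section~\ref{sec:fourier}, Theorem~\ref{thm:main} in Section~\ref{sec:translate}, and the corollaries in Section~\ref{sec:consequences}.

\subsection*{Notation}
We write $e(x)=\exp(2\pi ix)$ and $|\theta|=\max_l|\theta_l|$, and $\norm{\cdot}_p$ is the $L^p$ norm of a random variable. Implied constants may depend on the kernels and on fixed exponents such as $A$ and $p$, but never on $n$ or $\theta$. Bounds on kernels are understood almost everywhere.

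\section{The Hoeffding expansion}\label{sec:hoeffding}

Assume \ref{U1}--\ref{U4} until the end of Section~\ref{sec:translate}. Let $h_j$ be obtained from $h$ by integrating out $k-j$ variables. Given any sets $A_{s,a},B_{s,a}$ of positive measure, the functions
\begin{equation}\label{eq:test}
\psi_{s,a}=\frac{\one_{A_{s,a}}}{\mu(A_{s,a})}-\frac{\one_{B_{s,a}}}{\mu(B_{s,a})}\qquad\text{satisfy}\qquad\Big\langle g_j^\theta,\bigotimes_{s\le j}\psi_{s,a_s}\Big\rangle=\E\,\theta\cdot\partial h_j(x,x'),
\end{equation}
where $x,x'$ are sampled from these sets as in Definition~\ref{def:aperiodic}.

\begin{lemma}\label{lem:top}
If $h$ is aperiodic, then $s_k(\theta)\asymp|\theta|$ and $\{g_k^\theta:s_k(\theta)=1\}$ has infinite rank.
\end{lemma}
\begin{proof}
Choose $l$ with $|\theta_l|=|\theta|$, and take the sets of Definition~\ref{def:aperiodic} with parameter $N'$. The pairing \eqref{eq:test} is $\theta_l+O(e^{-N'}|\theta|)$ on diagonal tuples and $O(e^{-N'}|\theta|)$ on low tuples. Thus $s_k$ is a norm. Given $N$ and a small $\eta$, take $N'=\lceil2\log(1/\eta)\rceil$ and keep the indices $a\le N$. All the sets have measure at least $\eta$. After multiplying the $\psi_{1,a}$ by a constant, Definition~\ref{def:rank} holds with $C=2$.
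\end{proof}

A kernel is \emph{canonical} if it integrates to zero in each variable. The Hoeffding expansion reads
\begin{equation}\label{eq:hoeffding}
\theta\cdot(U_n-\E U_n)=\sum_{S\subseteq[n],\,1\le|S|\le k}K_{|S|}(X_S),\qquad K_j=\binom{n-j}{k-j}g_j^\theta+O(n^{k-j-1}|\theta|),
\end{equation}
with $K_j$ symmetric and canonical. The error term comes from $R_n$. If it is present, then $s_j(\theta)\asymp|\theta|$ for all $j\ge2$ by \ref{U2}. We measure the levels of \eqref{eq:hoeffding} by
\[\alpha_j=n^{k-j/2}s_j(\theta),\qquad T(\theta)=\max_{1\le j\le k}\alpha_j.\]
Norms on a finite-dimensional space are equivalent, so $\norm{g_j^\theta}_\infty\lesssim s_j(\theta)$, and \ref{U2} gives $s_j\lesssim s_{j+1}$. Hence
\begin{equation}\label{eq:sizes}
\norm{K_j}_\infty\lesssim\alpha_jn^{-j/2}\quad(j\ge2),\qquad\alpha_j\lesssim\sqrt n\,\alpha_{j+1}\quad(j<k).
\end{equation}

\section{Outline of the proof}\label{sec:outline}

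Let $\varphi(\theta)=\E\,e(\theta\cdot(U_n-\E U_n))$. Everything follows from one estimate on the whole torus.

\begin{proposition}\label{prop:fourier}
For every $A>0$ and all $|\theta|\le1/2$ we have $|\varphi(\theta)|\lesssim_A(1+T(\theta))^{-A}$.
\end{proposition}

When $|\theta|\ge n^{-1/4}$, aperiodicity supplies much more than $\log n$ successive chances to create cancellation. The triangular shape ensures that each chance succeeds with probability bounded below, given the earlier ones.

For smaller $\theta$ we select a level $j$ which is large, dominates the higher levels, and has small individual terms. We then use only enough variables for this level to have size $\tau$, a small power of $T(\theta)$. On those variables the higher levels are small enough to expand, and decoupling removes the lower levels. What remains is a multilinear form in random signs. Two monotonicity steps replace it by a Gaussian form whose coefficients are approximately the pairings in Definition~\ref{def:rank}. Its triangular shape gives an arbitrarily large power saving in $\tau$.

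\section{Preliminaries}\label{sec:prelim}

The first tool follows from $j$ applications of Cauchy--Schwarz.

\begin{lemma}\label{lem:box}
Let $Y=(Y_1,\ldots,Y_j)$ have independent components and let $Y'$ be an independent copy. For real-valued $F$ we have $|\E\,e(F(Y))|^{2^j}\le\E\,e(\partial F(Y,Y'))$.
\end{lemma}

We use hypercontractivity in the following form \cite[Chapter~9]{OD}. A multilinear polynomial $Q$ of bounded degree in independent random signs and standard Gaussians satisfies $\norm Q_p\lesssim_p\norm Q_2$.

\begin{lemma}\label{lem:moments}
Let $g$ be a canonical kernel of order $l$ with $|g|\le1$, and let $\mathcal S$ be a family of $l$-subsets of $[n]$. Then $\norm{\sum_{S\in\mathcal S}g(X_S)}_p\lesssim_{p,l}|\mathcal S|^{1/2}$ for $p\ge2$.
\end{lemma}
\begin{proof}
Let $X'$ be an independent copy of $X$. The sum is the conditional expectation of $\sum_S\partial g(X_S,X_S')$ given $X$. Swapping $X_i$ with $X_i'$ changes the sign of the terms containing $i$. We may therefore multiply the term for $S$ by $\prod_{i\in S}\eps_i$, with independent random signs $\eps_i$, and apply hypercontractivity.
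\end{proof}

\begin{theorem}[Carbery--Wright \cite{CW}]\label{thm:CW}
If $Q$ is a nonzero polynomial of degree at most $j$ in independent standard Gaussians, then $\P[|Q|\le x\norm Q_2]\lesssim_jx^{1/j}$ for all $x>0$.
\end{theorem}

\begin{theorem}[\cite{RV,DM}]\label{thm:RV}
For any finite collection of square-integrable symmetric canonical kernels $g$, of various orders $j$, the variables $j!\,n^{-j/2}\sum_{|S|=j}g(X_S)$ converge jointly in distribution to the corresponding multiple Wiener--It\^o integrals.
\end{theorem}

\section{Fourier coefficient bounds}\label{sec:fourier}

\subsection{High frequencies}

\begin{lemma}\label{lem:high}
If $n^{-1/4}\le|\theta|\le1/2$, then $|\varphi(\theta)|\lesssim_An^{-A}$ for every $A$.
\end{lemma}
\begin{proof}
Choose $l$ with $|\theta_l|=|\theta|$. By \ref{U1} we can choose $N\le(\log n)^2$ with $N/\log n\to\infty$ such that the sets of Definition~\ref{def:aperiodic} have measure at least $n^{-1/10}$. Generate $X_i$ from independent $Y_i,Y_i'\sim\mu$ and a fair bit $b_i$, taking $Y_i$ if $b_i=1$ and $Y_i'$ otherwise.

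Split $[n]$ into $kN$ nearly equal classes indexed by $(s,a)$. Call $i$ in class $(s,a)$ \emph{usable} if $Y_i\in A_{s,a}$ and $Y_i'\in B_{s,a}$. By the Chernoff bound, with probability $1-O(n^{-A})$ every class has at least $m=\lceil n^{2/3}\rceil$ usable indices. Select the first usable index in each class with $s<k$, and the first $m$ in each class with $s=k$. Except with probability $n^ke^{-N}=O(n^{-A})$, all diagonal and low tuples of selected indices have the values of $\partial h$ prescribed in Definition~\ref{def:aperiodic}. Fix such $Y,Y'$, and fix the unselected bits.

Now $U_n$ is a polynomial of degree at most $k$ in the selected bits. Apply Lemma~\ref{lem:box}, grouping these bits by $s$. With $\xi_i=b_i-b_i'$, the $2^k$th power of the modulus of the conditional characteristic function is at most
\[\E\,e\Big(\theta\cdot\sum_I\partial h(Y_I,Y_I')\prod_{i\in I}\xi_i\Big)=\E\prod_i\cos^2(\pi\,\theta\cdot c_i).\]
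Here $I$ has one selected index for each $s$. The last product is over the selected indices with $s=k$, and $c_i\in\Z^d$ is the coefficient of $\xi_i$ in the sum.

Suppose that $i$ is in class $(k,a)$. Low tuples contribute zero, so $c_i$ depends only on the classes $(s,a')$ with $s<k$ and $a'\le a$. Fix the variables with $a'<a$. The alternating sum of $\theta\cdot c_i$ over the $2^{k-1}$ assignments of $0$ or $1$ to the remaining $k-1$ variables is $\pm\theta_l$. So one of these assignments puts $\theta\cdot c_i$ at distance at least $2^{1-k}|\theta|$ from $\Z$. By pigeonhole, a single assignment does this for at least $2^{1-k}m$ of the indices $i$ in the class. It occurs with conditional probability at least $4^{1-k}$.

Expose $a=1,\ldots,N$ in turn. Except with probability $(1-4^{1-k})^N=O(n^{-A})$, such an assignment occurs for some $a$. The product of cosines is then at most $\exp(-\Omega(m|\theta|^2))\le\exp(-\Omega(n^{1/6}))$. Since $A$ is arbitrary, the lemma follows.
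\end{proof}

\subsection{A dominant level}

\begin{lemma}\label{lem:level}
Let $1\le j\le k$ and $\tau\ge1$. Put $b=\alpha_j$ if $j\ge2$ and $b=\min(\alpha_1,\sqrt n)$ if $j=1$, and let $t=bn^{-j/2}$. Suppose that
\[b\ge\tau^2,\qquad\alpha_l\le b/\tau^2\ \text{ for all }l>j,\qquad t\le\tau^{-2k}\ \text{ if }j\ge2.\]
Then $|\varphi(\theta)|\lesssim_A\tau^{-A}$ for every $A$.
\end{lemma}

\begin{proof}
We may assume that $A$ is an integer and $\tau$ is large. Put $m=\lceil(\tau/t)^{2/j}\rceil$. Then $tm^{j/2}\asymp\tau$ and $m/n\lesssim\tau^{-2/j}$, and $m\ge\tau^4$ if $j\ge2$. Choose $kA+j$ disjoint blocks of size $m$ in $[n]$, and let $J$ be their union.

\emph{Step 1: removing the higher levels.}
Write the sum in \eqref{eq:hoeffding} as $L+V$, where $V$ consists of the terms with $|S\cap J|>j$. Split $V$ into $O(1)$ pieces according to which blocks $S$ meets. By Lemma~\ref{lem:moments} and \eqref{eq:sizes}, each piece has $L^p$ norm
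\[\lesssim\sum_{l>j}\alpha_ln^{-l/2}\big(m^{j+1}n^{l-j-1}\big)^{1/2}\lesssim\frac b{\tau^2}\Big(\frac mn\Big)^{j/2}\lesssim\frac1\tau.\]
Expand $e(V)$ to order $A-1$. The expected remainder is $O(\tau^{-A})$. The other terms are $O(1)$ products of fewer than $A$ pieces. Each product has $L^2$ norm $O(1)$, and it avoids at least $j$ blocks since each piece involves at most $k$.

Let $J_1,\ldots,J_j$ be any $j$ of the blocks, and let $\mathcal G$ be generated by the variables outside them. By Cauchy--Schwarz and symmetry, it suffices to prove that
\begin{equation}\label{eq:goal}
\big\|\E[e(L)\mid\mathcal G]\big\|_2\lesssim\tau^{-A}.
\end{equation}
A term of $L$ which meets all of $J_1,\ldots,J_j$ has one index in each of them and no other index in $J$. These terms add up to the sum of $G(X_{i_1},\ldots,X_{i_j})$ over $i\in J_1\times\cdots\times J_j$, where
\[G(x)=\sum_{I\subseteq[n]\setminus J,\ |I|\le k-j}K_{j+|I|}(x,X_I).\]
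We claim that, uniformly in $x$,
\begin{equation}\label{eq:effective}
G(x)=\binom{n-j}{k-j}g_j^\theta(x)+E(x),\qquad\norm{E(x)}_p\lesssim t/\tau^2.
\end{equation}
Indeed, by Lemma~\ref{lem:moments} the terms with $|I|=l-j>0$ have $L^p$ norm $O(\alpha_ln^{-j/2})$. The contribution of $R_n$ to $K_j$ is $O(t/n)$ if $j\ge2$ and $O(\alpha_2/n)$ if $j=1$.

\emph{Step 2: the linear level.}
Suppose that $j=1$. Then $|\E[e(L)\mid\mathcal G]|=(1-\nu(G)^2)^{m/2}$, where
\[\nu(F)=\Big\|e(F)-\int e(F)\,d\mu\Big\|_{L^2(\mu)}.\]
We have $\nu(g_1^{\theta'})\gtrsim\min(s_1(\theta'),1)$ for all $\theta'$. For small $s_1(\theta')$ this is Taylor's theorem, and for large $s_1(\theta')$ it is \ref{U4}. In between it follows by compactness, because a zero of $\nu(g_1^{\theta'})$ would recur at all integer multiples of $\theta'$, contrary to \ref{U4}.

The main term of \eqref{eq:effective} therefore has $\nu\gtrsim t$. The map $\nu$ is $2\pi$-Lipschitz on $L^2(\mu)$, and $\norm E_{L^2(\mu)}\le t/\tau$ except with probability $O_p(\tau^{-p})$. Outside that event, $|\E[e(L)\mid\mathcal G]|\le\exp(-\Omega(mt^2))\le\exp(-\Omega(\tau^2))$. This proves \eqref{eq:goal}.

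\emph{Step 3: passing to Gaussians.}
From now on let $j\ge2$. Take independent copies $X_i'$ for $i\in J_1\cup\cdots\cup J_j$, and define the random multilinear form
\[\mathcal D(y^1,\ldots,y^j)=\sum_{i\in J_1\times\cdots\times J_j}\partial G(X_i,X_i')\,y^1_{i_1}\cdots y^j_{i_j},\]
where $X_i=(X_{i_1},\ldots,X_{i_j})$. Apply Lemma~\ref{lem:box} conditionally on $\mathcal G$, with the blocks as components. The terms which miss a block cancel. Swapping variables with their copies at random, we obtain
\[\E\big|\E[e(L)\mid\mathcal G]\big|^{2^j}\le\E\,e(\mathcal D(\eps^1,\ldots,\eps^j)),\]
where the $\eps^s$ are independent vectors of random signs. It remains to show that the right side is $O_B(\tau^{-B})$ for every $B$.

We replace the $\eps^s$ by standard Gaussian vectors one at a time. With everything else fixed, $\mathcal D=\ang{v,y^s}$ for some vector $v$. By hypercontractivity, Minkowski's inequality and \eqref{eq:effective}, each coordinate satisfies
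\[\norm{v_i}_p\lesssim tm^{(j-1)/2}\lesssim\tau m^{-1/2}\le m^{-1/4}.\]
Hence $\max_i|v_i|\le1/4$ except with probability $O(m^{-B})$. On that event
\[\prod_i\cos(2\pi v_i)\le\exp\Big(-2\pi^2\sum_iv_i^2\Big).\]
The two sides are the expectations over signs and over Gaussians. Thus, up to an error $O(\tau^{-B})$, the replacement only increases our upper bound.

\emph{Step 4: projecting to bounded dimension.}
Let $g=g_j^\theta/s_j(\theta)$. By \ref{U3} or Lemma~\ref{lem:top}, it belongs to a family of infinite rank, with some constant $C$. Fix a large $N$, on which implied constants may now depend. Put $\eta=\tau^{-1/(Cj+2)}$, take the functions $\psi_{s,a}$ from Definition~\ref{def:rank}, and define $w^s_a\in\R^{J_s}$ by
\[w^s_a(i)=\frac{\psi_{s,a}(X_i)-\psi_{s,a}(X_i')}{2\eta^{-C}\sqrt{Nm}}.\]
The squared lengths of $w^s_1,\ldots,w^s_N$ sum to at most $1$, so $\sum_a\ang{v,w^s_a}^2\le\sum_iv_i^2$ for every $v$. Consequently, replacing the $s$th Gaussian vector by $\sum_a\gamma^s_aw^s_a$, with independent standard Gaussians $\gamma^s_a$, can only increase the expectation. We do this for each $s$ in turn.

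The coefficients of the resulting form are $\mathcal D(w^1_{a_1},\ldots,w^j_{a_j})=\rho\,\kappa(a_1,\ldots,a_j)$, where, with $t'=\binom{n-j}{k-j}s_j(\theta)\asymp t$,
\begin{gather*}
\rho=t'\big(\eta^C\sqrt{m/N}\big)^j\asymp\tau\eta^{Cj}=\eta^{-2},\\
\kappa(a)=\frac1{(2m)^j}\sum_i\partial(g+E/t')(X_i,X_i')\prod_{s=1}^j\big(\psi_{s,a_s}(X_{i_s})-\psi_{s,a_s}(X_{i_s}')\big).
\end{gather*}
Since the $\psi_{s,a}$ have mean zero, the part of $\kappa(a)$ involving $g$ has expectation $\ang{g,\bigotimes_s\psi_{s,a_s}}$. Changing one variable alters this part by $O(\eta^{-Cj}/m)$. The bounded differences inequality and \eqref{eq:effective} therefore give
\[\Big\|\kappa(a)-\Big\langle g,\bigotimes_s\psi_{s,a_s}\Big\rangle\Big\|_p\lesssim\eta^{-Cj}(m^{-1/2}+\tau^{-2})\lesssim\eta^2/\tau.\]
So, except with probability $O(\tau^{-B})$, we have $|\kappa|\ge1/2$ on diagonal tuples and $|\kappa|\le2\eta$ on low tuples. Fix such a $\kappa$.

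\emph{Step 5: using the triangular shape.}
Integrating out $\gamma^j$ leaves $\E\exp(-2\pi^2\rho^2\sum_aQ_a^2)$, where
\[Q_a=\sum_{a_1,\ldots,a_{j-1}}\kappa(a_1,\ldots,a_{j-1},a)\,\gamma^1_{a_1}\cdots\gamma^{j-1}_{a_{j-1}}.\]
Let $Q_a'$ consist of the terms with all $a_s\le a$. The other terms come from low tuples. By hypercontractivity, $\max_a|Q_a-Q_a'|\le\eta^{1/2}$ except with probability $O(\eta^N)$.

Condition on the $\gamma^s_{a'}$ with $a'<a$. These determine $Q_1',\ldots,Q_{a-1}'$. Now $Q_a'$ is a multilinear polynomial in $\gamma^1_a,\ldots,\gamma^{j-1}_a$ whose top coefficient has modulus at least $1/2$, so its conditional $L^2$ norm is at least $1/2$. By Theorem~\ref{thm:CW}, $|Q_a'|\le2\eta^{1/2}$ with conditional probability $O(\eta^{1/(2j)})$.

Thus, except with probability $O(\eta^{N/(2j)})$, some $|Q_a|$ is at least $\eta^{1/2}$. The integrand is then $\exp(-\Omega(\eta^{-3}))$. As $C$ does not depend on $N$, we may take $N\ge2j(Cj+2)B$ and obtain the bound $O(\tau^{-B})$.
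\end{proof}

\subsection{Selecting the level}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
We have $T(\theta)\lesssim n^k$, so by Lemma~\ref{lem:high} we may assume that $|\theta|\le n^{-1/4}$. Put $\tau=T(\theta)^{1/(20k^2)}\lesssim n^{1/(20k)}$. We may assume that $\tau$, and hence $n$, is large.

Call $j$ \emph{dominant} if $\alpha_l\le\alpha_j/\tau^2$ for all $l>j$. In particular $k$ is dominant. From any level $i$, repeatedly moving to a higher level which violates this condition leads to a dominant $j\ge i$ with $\alpha_j\ge\alpha_i\tau^{-2k}$. So there is a dominant level with $\alpha_j\ge\tau^2$. Take the largest such $j$. By the same observation, $\alpha_l\le\tau^{2k+2}$ for all $l>j$.

We check the remaining hypotheses of Lemma~\ref{lem:level}. If $j=1$, they hold because $\tau^{2k+4}\le\sqrt n$. If $2\le j<k$, then \eqref{eq:sizes} gives
\[t=\alpha_jn^{-j/2}\lesssim\alpha_{j+1}n^{-1/2}\le\tau^{2k+2}n^{-1/2}=o(\tau^{-2k}).\]
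If $j=k$, then $t=s_k(\theta)\lesssim n^{-1/4}=o(\tau^{-2k})$. In each case Lemma~\ref{lem:level} completes the proof.
\end{proof}

\section{Translating Fourier information}\label{sec:translate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:hoeffding} and Theorem~\ref{thm:RV}, $A_n(U_n-\E U_n)$ converges in distribution to a vector $Z$. Its $i$th coordinate is a multiple of the Wiener--It\^o integral of $g_{r_i}^{\theta_i}$. The term $R_n$ does not contribute, since its standard deviation is $O(n^{k-3/2})$ and it is present only if all $r_i\le2$.

The space $\ker s_j$ is spanned by the $\theta_i$ with $r_i>j$. So at $\theta=A_n^{\mathsf T}u$ we have
\[\alpha_j=s_j\Big(\sum_{i:\,r_i=j}u_i\theta_i\Big)+O(|u|/\sqrt n),\]
and therefore $T(A_n^{\mathsf T}u)\asymp|u|$ for large $n$. Define $\Phi_n(u)=\varphi(A_n^{\mathsf T}u)$ if $|A_n^{\mathsf T}u|\le1/2$, and $\Phi_n(u)=0$ otherwise. Then $\Phi_n$ tends pointwise to $\Phi(u)=\E\,e(u\cdot Z)$. Proposition~\ref{prop:fourier} gives $|\Phi_n(u)|\lesssim_A(1+|u|)^{-A}$.

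It follows that $\Phi$ decays faster than any power, so $Z$ has a smooth density $f$. Fourier inversion on $\Z^d$ gives
\[|\det A_n|^{-1}\,\P[U_n=z]=\int_{\R^d}\Phi_n(u)\,e\big(-u\cdot A_n(z-\E U_n)\big)\,du.\]
This differs from $f(A_n(z-\E U_n))$ by at most $\int|\Phi_n-\Phi|$, which tends to zero by dominated convergence.

When $d=1$, applying $A_n^{-q}\nabla^q$ multiplies the integrand by $((e(-A_nu)-1)/A_n)^q$. This factor is bounded by $(2\pi|u|)^q$ and tends to $(-2\pi iu)^q$. The same argument proves \eqref{eq:smooth}.
\end{proof}

\section{Consequences of Theorem~\ref{thm:main}}\label{sec:consequences}

We start with limit dice.

\begin{proof}[Proof of Corollary~\ref{cor:triples}]
Write $S(x,y)=\sgn\omega(x,y)$. The indicator of an intransitive triple is
\[h(x,y,z)=\tfrac14\big(1-S(x,y)S(x,z)-S(y,x)S(y,z)-S(z,x)S(z,y)\big).\]
As $S$ is odd in each argument, $h_1=1/4$. The second projection of $h$ is the kernel of $-\frac14S^*S$, where $S$ is regarded as an integral operator. This operator maps the coordinate function $y_{2\ell}$ to
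\[\sqrt{2/\pi}\,\sigma_\ell x_{2\ell-1}\Big(\sum_i\sigma_i^2(x_{2i-1}^2+x_{2i}^2)\Big)^{-1/2}.\]
These functions are linearly independent, so $S^*S$ has infinite rank. This gives \ref{U3}, and \ref{U4} is vacuous. Condition \ref{U2} will follow from Lemma~\ref{lem:top} once we verify \ref{U1}.

Choose unit vectors $u_1,\ldots,u_N$ in dimension $O(\log N)$ with $|\ang{u_a,u_b}|\le1/4$ for $a\ne b$; normalized random sign vectors suffice. Put $u_0=0$ and $\lambda=N^{1/3}$. There are sequences $v_{s,a}$, for $s\in[3]$ and $0\le a\le N$, such that
\[\omega(v_{1,a},v_{2,b})=\lambda,\qquad\omega(v_{2,a},v_{3,b})=\omega(v_{3,a},v_{1,b})=\lambda\big(\ang{u_a,u_b}-\tfrac12\big).\]
To construct them, note that $\ang{u_a,u_b}-\frac12=\ang{(u_a,1),(u_b,-\frac12)}$, and give each of the three identities its own block of indices $\ell$. Within a block, put the first vector in the odd coordinates and the second in the even coordinates, scaled by $\sqrt{\lambda/\sigma_\ell}$. The $v_{s,a}$ are supported on the first $O(\log N)$ coordinates and have squared length $O(\lambda\log N)$.

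Let $r=\lceil N^{3/4}\rceil$. Let $A_{s,a}$ consist of the sequences whose first $2r$ coordinates are within $N^{-2}$ of those of $v_{s,a}$. Define $B_{s,a}$ in the same way from $v_{s,0}$. These sets have measure $\exp(-O(r\log N))=e^{-o(N)}$.

For independent points from two such sets with different $s$, the terms of $\omega$ with $\ell\le r$ sum to the value displayed above, up to $o(1)$. The later coordinates are unconditioned. Since $\sigma_\ell\asymp1/\ell$, Bernstein's inequality shows that the remaining terms sum to more than $\lambda/8$ in modulus with probability at most $2\exp(-\Omega(\lambda r))=o(e^{-N})$.

So with probability at least $1-e^{-N}$, all the matches relevant to $\partial h(x,x')$ have the same outcomes as for the $v_{s,a}$. Then a triple is intransitive exactly when all three points come from $A$-sets and $a_1=a_2=a_3$. Thus $h$ is aperiodic, and Theorem~\ref{thm:main} applies with $k=3$ and $r_1=2$.
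\end{proof}

The next three proofs share a construction. A \emph{$j$-ladder} in an interval divides it into $jN+2$ equal pieces, named from left to right
\[I^-,\quad I_{1,1},\ldots,I_{j,1},\quad\ldots,\quad I_{1,N},\ldots,I_{j,N},\quad I^+.\]
Put $I'_s=I^+$ for $s<j$ and $I'_j=I^-$. Suppose that $j\ge2$ and $x_s\in I_{s,a_s}\cup I'_s$ for each $s$. Then
\begin{equation}\label{eq:ladder}
x_j>\max_{s<j}x_s\iff x_s\in I_{s,a_s}\text{ for all }s\text{, and }(a_1,\ldots,a_j)\text{ is not low}.
\end{equation}
If these conditions hold and the tuple is diagonal, then $x_1<\cdots<x_j$.

We also use that a nonconstant polynomial in independent uniform variables has an absolutely continuous law. When $d=1$, this gives \ref{U4} by the Riemann--Lebesgue lemma.

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
First drop the condition on face sums. The labels may then be generated as the ranks of independent uniform variables $y_{si}\in[0,1]$. Take $X_i=(y_{1i},\ldots,y_{mi})$. The vector $(M_{st}+n^2/2)_{s<t}$ is a $U$-statistic with
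\[h_{st}(y,y')=\one_{y_s>y_t'}+\one_{y_s'>y_t},\]
and $R_n$ accounts for comparisons within a single $X_i$.

To verify aperiodicity in coordinate $(s,t)$, take a $2$-ladder in $[0,1/3]$. For the first argument, require $y_t\in I_{1,a}$ in the $A$-set and $y_t\in I_1'$ in the $B$-set, with all other coordinates in $(1/3,2/3)$. For the second, require $y_s'\in I_{2,a}$ or $y_s'\in I_2'$ respectively, with all other coordinates in $(2/3,1)$. Only the comparison of $y_s'$ with $y_t$ can vary, so \eqref{eq:ladder} gives \ref{U1}.

Condition \ref{U2} follows from Lemma~\ref{lem:top}, and \ref{U3} is vacuous. The first projection is the linear form $\sum_{s<t}\theta_{st}(y_s-y_t)$, so \ref{U4} holds. The theorem therefore applies, with normalized coordinates
\[Z_n'=n^{-3/2}\big((M\one)_s\big)_{s<m},\qquad Z_n''=n^{-1}\big((PMP)_{st}\big)_{s<t<m}.\]
Since $(PMP)_{st}=M_{st}-((M\one)_s-(M\one)_t)/m$, we have $|\det A_n|=n^{-3(m-1)/2-\binom{m-1}2}$. Let $f$ be the limiting density.

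The theorem applies as well to the total numbers of wins of dice $1,\ldots,m-1$; for aperiodicity use the sets above for the pairs $(s,m)$. Let $\gamma$ be the Gaussian limit density of $Z_n'$. The face sum of die $s$ is $n(mn+1)/2+(M\one)_s$, so the sums are equal exactly when $Z_n'=0$, and then $PMP=M$. Dividing the two local limit theorems proves the corollary with $f_m=f(0,\cdot)/\gamma(0)$.

It remains to identify this density. Put $q(x,y)=\frac12\sgn(x-y)-x+y$, so that
\[M_{st}=n\sum_i(y_{si}-y_{ti})+\sum_{i,i'}q(y_{si},y_{ti'}).\]
Let $(q_{ab})$ be the matrix of $q$ in an orthonormal basis of the mean zero functions whose first element is affine. By truncating this expansion and applying the central limit theorem, the limit of $(Z_n',Z_n'')$ is given by the corresponding entries of
\[Z'=\frac m{\sqrt{12}}P\xi_1,\qquad Z''=\sum_{a,b\ge1}q_{ab}(P\xi_a)(P\xi_b)^{\mathsf T},\]
where the $\xi_a$ are independent standard Gaussian vectors in $\R^m$. The sum $\sum_{a,b\ge2}q_{ab}\xi_a\xi_b^{\mathsf T}$ has the law of $H$, by Definition~\ref{def:dice} and the spectral theorem. So the conditional law of $Z''$ given $Z'=z$ is weakly continuous in $z$, and at $z=0$ it is the law of $PHP$.

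For continuous compactly supported $F$, the functions $\int F(y)f(z,y)\,dy$ and $\gamma(z)\,\E[F(Z'')\mid Z'=z]$ are continuous in $z$ and agree almost everywhere. They therefore agree at $z=0$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:players}]
Relabel the first $k-1$ dice so that the ranking $y_1<\cdots<y_k$ belongs to $\mathcal E$. Take $X_i\in[0,1]^k$ as in the previous proof. Then $W_n$ is a $U$-statistic whose kernel sums $\one_{\mathcal E}$ over the $k!$ ways of using one argument for each die. The term $R_n$ counts rolls with a repeated index.

Take a $k$-ladder in $[0,1]$. Let $B_{s,a}=\prod_tI'_t$, and obtain $A_{s,a}$ by replacing the $s$th factor with $I_{s,a}$. By \eqref{eq:ladder}, no roll using a face from some $I'_t$ lies in $\mathcal E$. Hence $\partial h$ is $1$ on diagonal tuples and $0$ on low tuples, which gives \ref{U1}.

For $2\le j<k$ use a $j$-ladder, and let $A_{s,a}$ and $B_{s,a}$ restrict only coordinate $k-j+s$, to $I_{s,a}$ and $I'_s$ respectively. In the pairing \eqref{eq:test}, argument $s$ must be used for die $k-j+s$, because $\psi_{s,a}$ has mean zero. By \eqref{eq:ladder} the pairing is zero on low tuples and positive on diagonal tuples. After rescaling, this gives \ref{U3}, and \ref{U2} follows.

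Finally, $h_1(y)=(k-1)!\sum_s\P[\mathcal E\mid y_s]$ is a polynomial. It is nonconstant, since its last summand vanishes at $y_k=0$ and has positive mean. So \ref{U4} holds and $r_1=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:patterns}]
Generate the permutation from $n$ uniform points of $[0,1]^2$, and let $h$ indicate that $k$ points form the pattern $\pi$. Put $Y_s=((\pi(s)-1)/k,\pi(s)/k)$. Points $(x_s,y_s)$ with $y_s\in Y_s$ form $\pi$ exactly when $x_1<\cdots<x_k$. So for a $k$-ladder in $[0,1]$, the sets
\[A_{s,a}=I_{s,a}\times Y_s,\qquad B_{s,a}=I'_s\times Y_s\]
verify \ref{U1}.

For $2\le j<k$ use the same sets, with a $j$-ladder in $[0,c]$ for a small $c>0$. Consider $j$ points with $x_s\le c$ and $y_s\in Y_s$. If $x_1<\cdots<x_j$, then $h_j\ge k^{-2k}$, because the other points may fall in the boxes $((s-1)/k,s/k)\times Y_s$ for $s>j$. In any other order our points cannot be the first $j$ entries of a copy of $\pi$. Some other point must then have first coordinate at most $c$, so $h_j\le kc$.

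By \eqref{eq:ladder}, the pairing \eqref{eq:test} is at least $k^{-2k}-O(c)$ on diagonal tuples and is $O(c)$ on low tuples. Also $\norm{\psi_{s,a}}_\infty\lesssim N/c$. Rescaling the $\psi_{1,a}$ by a constant and taking $c$ to be a small multiple of $\eta$ gives \ref{U3} with $C=2$. Condition \ref{U2} follows.

With $\beta_s(x)=\binom{k-1}{s-1}x^{s-1}(1-x)^{k-s}$, we have
\[h_1(x,y)=\frac1{(k-1)!}\sum_{s=1}^k\beta_s(x)\beta_{\pi(s)}(y).\]
The $k^2$ products $\beta_s(x)\beta_t(y)$ are linearly independent and sum to $1$, so $h_1$ is nonconstant. Thus \ref{U4} holds and $r_1=1$. The density $f$ is Gaussian, with variance $\lim_nA_n^2v_n$, and the first assertion follows.

For the second, \eqref{eq:smooth} gives
\begin{align*}
p_n(z)^2-p_n(z-1)p_n(z+1)&=\nabla p_n(z-1)\,\nabla p_n(z)-p_n(z)\,\nabla^2p_n(z-1)\\
&=A_n^4\big((f'^2-ff'')(A_n(z-\mu_n))+o(1)\big).
\end{align*}
For a Gaussian density, $f'^2-ff''$ is a positive multiple of $f^2$, so it is bounded below on compact sets.
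\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cliques}]
Let $h$ be the indicator of a clique. By translation invariance $s_1\equiv0$. Fix $2\le j\le k$ and put $\delta=\rho/(2N)$. We use balls of radius $\delta/10$ centered on the first coordinate axis. For $s<j$, center $A_{s,a}$ at $a\delta$ and $B_{s,a}$ at $3\rho$. Center $A_{j,a}$ at $(a+\frac12)\delta-\rho$ and $B_{j,a}$ at $-3\rho$.

The $j$th point is adjacent to all the others exactly when every point lies in its $A$-set and the tuple is not low. In that case the $j$ points form a clique, which extends by any points close to $-\rho/4$ on the axis. So $\partial h_j$ is zero on low tuples and positive on diagonal tuples, where it equals $1$ if $j=k$. This gives \ref{U1}--\ref{U3}, and Theorem~\ref{thm:main} applies with $r_1=2$.
\end{proof}

\end{document}
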